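\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ta}{Ta}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\chr}{char}
\newcommand{\SL}{\operatorname{SL}_2}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\rr}{\mathfrak{r}}
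\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title[One divisibility in the dihedral main conjecture]{A short proof of one divisibility in the dihedral main conjecture for Hilbert modular eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Van Order's theorem that, for an ordinary Hilbert modular eigenform of parallel weight two, the characteristic power series of the anticyclotomic Selmer group divides the $p$-adic $L$-function. We follow the level raising method of Bertolini and Darmon, but use no multiplicity one theorem, no form of Ihara's lemma, and no structure theorem for Selmer groups. The corresponding hypotheses disappear from the statement, and all odd primes $p$ are treated alike.
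\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a totally real number field, $d$ its degree, and $\pp$ a prime of $F$ above a rational prime $p$. Consider a cuspidal Hilbert eigenform $\ff$ over $F$, of parallel weight two and trivial character, whose level $\N$ is exactly divisible by $\pp$. We take $\ff$ to be a newform or the $\pp$-stabilization of a newform of level $\N/\pp$. Write $a_v$ for its $T_v$-eigenvalues and $\alpha$ for its $U_\pp$-eigenvalue. Through a fixed embedding $\overline{\Q}\to\overline{\Q}_p$ these generate a finite extension of $\Q_p$, with ring of integers $\OO$. Let $\rho:G_F\to\operatorname{GL}_2(\OO)$ be the Galois representation of $\ff$.

Let $K/F$ be a totally imaginary quadratic extension of discriminant prime to $\N$. Write $\N=\pp\N^+\N^-$, where the prime factors of $\N^+$ split in $K$ and those of $\N^-$ are inert. We work in the definite case: $\N^-$ is squarefree, and the number of its prime factors has the parity of $d$. Let $K_\infty/K$ be the anticyclotomic $\Z_p^{[F_\pp:\Q_p]}$-extension attached to $\pp$, and put $\Gamma=\Gal(K_\infty/K)$ and $\Lambda=\OO[[\Gamma]]$. The dihedral main conjecture compares the $p$-adic $L$-function $\mathcal{L}_\pp(\ff,K_\infty)\in\Lambda$ of \S\ref{s:L} with the dual Selmer group $X(\ff,K_\infty)$ of \S\ref{s:sel}. We assume the following throughout.

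\begin{hypothesis}\label{hyp}~
\begin{itemize}
\item[(i)] We have $p\neq2$.
\item[(ii)] The only prime of $F$ above $p$ is $\pp$. If $F=\Q$ and $\ff$ is new at $p$, then $p$ is inert in $K$.
\item[(iii)] The eigenvalue $\alpha$ is a unit of $\OO$.
\item[(iv)] The residual image of $\rho$ contains $\SL(\mathbf{F}_p)$.
\end{itemize}
\end{hypothesis}

\begin{theorem}\label{main}
The $\Lambda$-module $X(\ff,K_\infty)$ is torsion, and
\[
\bigl(\mathcal{L}_\pp(\ff,K_\infty)\bigr)\subseteq\bigl(\chr_\Lambda X(\ff,K_\infty)\bigr)\quad\text{in }\Lambda .
\]
\end{theorem}

\begin{remark}[Remark on hypotheses.]
This contains the main theorem of Van Order \cite[Theorem 1.2]{VO}. There it is assumed that $K_\infty$ has a single prime above $p$, which implies (ii). Four further assumptions of that theorem are not needed here: disjointness of $F$ from $\Q(\zeta_p)$, multiplicity one, Ihara's lemma, and $\N^-\neq\OO_F$ for even $d$.
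\end{remark}

The strategy is that of Bertolini and Darmon \cite{BD}. From an eigenform on a definite quaternion algebra one makes a cohomology class out of CM points on a Shimura curve. From this class one makes a second eigenform, whose period has smaller valuation, and one argues by induction. We shorten this in three ways.

First, we fix a character of $\Gamma$ at the outset, work modulo a large power of $p$, and allow each step to lose a bounded amount of precision. The local conditions at $\N^+\N^-$ then hold automatically, and no norm relations between CM points on curves are needed.

Second, we need only a map from the Tate module of a Shimura curve to the representation of $\ff$. It need not be surjective or unique, and our eigenforms need not be primitive. Such a map can be read off from the dual graph (Proposition \ref{raise}). This replaces Ribet's exact sequence, multiplicity one and Ihara's lemma.

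Third, the inductive step (Proposition \ref{bound}) is a count of two kernels, whose only global input besides Chebotarev's theorem is the reciprocity law. It uses neither the freeness of Selmer groups on which \cite{BD} and \cite{VO} rely, nor the Cassels--Tate and Poitou--Tate dualities used in \cite{Ho}.

Much of this has antecedents. The method of \cite{BD} was refined by Pollack and Weston \cite{PW}, and carried over to totally real fields by Longo \cite{Lo}, Van Order \cite{VO} and Wang \cite{Wa}. Specializing before applying the Euler system, and the way we choose the two primes in the induction, come from Howard \cite{Ho}, who follows Mazur and Rubin \cite{MR}. Inductions for a single character also appear in \cite{BLV} and \cite{Tam}. Xie \cite{Xie} observed that Ihara's lemma can be avoided because imprimitivity of the second eigenform only helps; he retains multiplicity one and conditions on the residual representation at $\N$. Nekov\'a\v r \cite{Nek} combined bounded errors with the theorem of Boston, Lenstra and Ribet \cite{BLR} to prove finiteness of Selmer groups without multiplicity one. Sweeting \cite{Sw} proves the divisibility for $F=\Q$ and split $p$ without multiplicity one, allowing $p=3$, by means of ultrapatching and work of Helm. Liu, Tian and Xiao \cite{LTX} view the reciprocity laws as maps between Hecke modules of unspecified rank. Our auxiliary primes are Kolyvagin's, at which the level was already raised in \cite{BD99}; unlike the admissible primes of \cite{BD} and \cite{VO}, they exist when $p=3$. Our contribution is the resulting short argument, which is integral and also covers anomalous primes and the trivial zero permitted by (ii).

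Apart from standard Galois cohomology, we import three things, all of which are also inputs to \cite{VO}: the nonvanishing theorem of Cornut and Vatsal (Theorem \ref{CV}), the basic properties of $\rho$ (Theorem \ref{CTW}), and the classical description of Shimura curves and their Jacobians modulo a prime (\S\ref{s:models}). No result of \cite{VO} is used.

\begin{remark}[Notations.]
A hat denotes tensor product with $\widehat{\Z}$, and $\Nm v$ is the norm of a prime $v$. Frobenius elements are arithmetic. We fix a complex conjugation $\tau\in G_F$. Inversion on $\Gamma$ induces an involution $*$ of $\Lambda$. By Hypothesis \ref{hyp}(ii) we have $\Gamma\cong\Z_p^d$. We write $x\sim y$ if $x$ and $y$ differ by a unit factor.
\end{remark}

\section{Automorphic forms}

\begin{remark}[Shimura sets and curves.]
Let $S$ be a finite set of primes of $F$, inert in $K$ and prime to $\N$. We call $S$ even or odd according to its cardinality, and abbreviate $S\cup\{v\}$ to $Sv$. Let $B_S$ be the quaternion algebra over $F$ whose finite ramified primes are those dividing $\N^-$ and those in $S$, and which is ramified at all real places if $S$ is even, and at all but a fixed one if $S$ is odd. Embed $K$ in $B_S$. For each prime $v$, the pair $K_v\subset B_{S,v}$ depends up to isomorphism only on whether $v\in S$, and we fix identifications accordingly.

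Choose an Eichler order $\mathcal{R}\subset B_\emptyset$ of level $\pp\N^+$ with $\OO_{K_v}\subset\mathcal{R}_v$ for all $v\ne\pp$. Let $\mathcal{U}_S\subset\widehat{B}_S^\times$ be the product of $\widehat{F}^\times$, the groups $\mathcal{R}_v^\times$ for $v\notin S$, and the maximal compact subgroups of $B_{S,v}^\times$ for $v\in S$. For even $S$, let $X_S$ be the finite set $B_S^\times\backslash\widehat{B}_S^\times/\mathcal{U}_S$. For odd $S$, let $X_S$ be the smooth projective Shimura curve over $F$ with
\[
X_S(\mathbf{C})=B_S^\times\backslash(\mathbf{C}-\mathbf{R})\times\widehat{B}_S^\times/\mathcal{U}_S ,
\]
and let $J_S=\operatorname{Pic}^0(X_S)$.
\end{remark}

\begin{remark}[Hecke operators.]
The following commuting operators act on divisors on $X_S$, and so on $J_S$: the $T_v$ for $v\nmid\N$ outside $S$, the operator $U_\pp$, and, for $v\in S$, the involution $W_v$ given by a uniformizer of $B_{S,v}$. Suppose that each $v\in S$ carries a sign $\varepsilon_v$. An additive map from a module over these operators to an $\OO$-module is an \emph{eigenmap} if it transforms $T_v$, $U_\pp$, $W_v$ into multiplication by $a_v$, $\alpha$, $\varepsilon_v$. For even $S$, a function on $X_S$ is an \emph{eigenform} if its linear extension to divisors is an eigenmap. The Jacquet--Langlands correspondence provides a nonzero eigenform $\Phi:X_\emptyset\to\OO$, which we fix.
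\end{remark}

\section{$p$-adic $L$-functions}\label{s:L}

\begin{remark}[Ring class towers.]
Put $\OO_m=\OO_F+\pp^m\OO_K$, and let $K[m]/K$ be the abelian extension with Galois group $C_m=\widehat{K}^\times/K^\times\widehat{F}^\times\widehat{\OO}_m^\times$. The group $\Gamma$ is the quotient of
\[
\varprojlim C_m=\widehat{K}^\times\Big/K^\times\widehat{F}^\times\prod_{v\ne\pp}\OO_{K_v}^\times
\]
by its finite torsion subgroup, and $\tau$ acts on it by inversion. From this description, $K[m]/K$ is unramified outside $\pp$, inert primes $v\neq\pp$ split completely in $K[m]/K$, and the inertia groups above $\pp$ are open in $\Gamma$.

Moreover, a prime $w\nmid p$ of $K$ that is split over $F$ has nontrivial Frobenius in $\Gamma$. Otherwise a positive power of a uniformizer at $w$ would be a product $\beta zu$, with $\beta\in K^\times$, $z\in\widehat{F}^\times$ and $u\in\prod_{v\neq\pp}\OO_{K_v}^\times$. Looking at $\pp$ gives $\beta\in F$. Then $\beta zu$ has the same valuation at $w$ and at its conjugate, which is absurd.
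\end{remark}

\begin{remark}[CM points.]
The set $B_{S,\pp}^\times/F_\pp^\times\mathcal{R}_\pp^\times$ consists of the directed edges of the Bruhat--Tits tree, and $U_\pp$ sends an edge to the sum of the edges that continue it without backtracking. Fix consecutive edges $\mathfrak{e}_1,\mathfrak{e}_2,\dots$ such that $\mathfrak{e}_m$ has stabilizer $F_\pp^\times\OO_{m,\pp}^\times$ in $K_\pp^\times$, and let $g_m\in B_{S,\pp}^\times$ represent $\mathfrak{e}_m$. For $a\in C_m$ define $x_S(a)\in X_S$ by
\[
x_S(a)=[ag_m]\quad(S\text{ even}),\qquad x_S(a)=[z_S,ag_m]\quad(S\text{ odd}),
\]
where $z_S\in\mathbf{C}-\mathbf{R}$ is fixed by $K^\times$. For odd $S$, Shimura's reciprocity law says that $x_S(a)$ is defined over $K[m]$ and that, for the right choice of $z_S$, it is the image of $x_S(1)$ under $a\in\Gal(K[m]/K)$.
\end{remark}

\begin{remark}[Construction of measures.]
As $\Phi$ has $U_\pp$-eigenvalue $\alpha$, the elements
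\[
\alpha^{-m}\sum_{a\in C_m}\Phi(x_\emptyset(a))\,[a]\in\OO[C_m]
\]
are compatible for large $m$. Let $\theta\in\Lambda$ be the image of their limit, and put
\[
\mathcal{L}_\pp(\ff,K_\infty)=\theta\theta^*.
\]
(In \cite{VO} the sum runs over $\operatorname{Pic}(\OO_m)$. This multiplies $\theta$ by a positive integer, so our version of Theorem \ref{main} implies that one.)
\end{remark}

\begin{theorem}[Cornut--Vatsal]\label{CV}
The element $\theta$ is not zero.
\end{theorem}

This is \cite[Theorem 1.4]{CV}, combined with the special value formula; see \cite[Theorem 4.7]{VO1} for the latter in the present normalization.

\section{Galois representations}

Let $T_\ff$ be the lattice underlying $\rho$, and put $A_\ff=T_\ff\otimes\Q_p/\Z_p$.

\begin{theorem}[Carayol, Taylor, Wiles \cite{Ca2,Tay,Wi}]\label{CTW}
The determinant of $\rho$ is the cyclotomic character. At $v\nmid\N$ the representation is unramified, and Frobenius has trace $a_v$. At $v\mid\N^-$ the inertia invariants of $T_\ff$ have rank one, and $G_{K_v}$ acts on them by the cyclotomic character. At $\pp$ there is an exact sequence $0\to T_\ff^+\to T_\ff\to T_\ff^-\to0$ of $G_{F_\pp}$-modules, where $T_\ff^-$ is free of rank one and unramified, with Frobenius acting by $\alpha$.
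\end{theorem}

We use the superscripts $\pm$ likewise for modules derived from $T_\ff$.

By Hypothesis \ref{hyp}(iv), the residual representation is absolutely irreducible. Since $\SL(\mathbf{F}_p)$ contains a quaternion group, some commutator $\sigma_0\in G_F$ acts on it as $-1$. Note that $\sigma_0\in G_K$. By Chebotarev's theorem we can fix a prime $\rr\nmid\N$ that is trivial in the narrow class group of $F$ and whose Frobenius acts residually as $-1$. The operator
\[
\bt=T_\rr-\Nm\rr-1
\]
then has eigenvalue $\lambda=a_\rr-\Nm\rr-1$, which is residually $-4$ and so is a unit. From now on all sets $S$ avoid $\rr$.

\begin{remark}[Specializations.]
A \emph{specialization} is a continuous character $\chi:\Gamma\to R^\times$, where $R\supset\OO$ is the ring of integers of a finite extension of $\Q_p$. We extend it to $\Lambda$. Let $\pi$ be a uniformizer of $R$ and $R_n=R/\pi^n$. Lengths are taken over $R$, and $\ord\pi=1$. For an ideal $\fa\subset\Lambda$ we write $\ord\chi(\fa)$ for the least valuation of an element of $\chi(\fa)$. Put
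\[
T_n=T_\ff\otimes_\OO R_n,\quad M=T_\ff\otimes_\OO R(\chi),\quad M_n=M/\pi^n,\quad V_\chi=M[1/p],\quad A_\chi=V_\chi/M.
\]
Division by $\pi^n$ gives an embedding $\iota:M_n\to A_\chi$. As $\Gamma$ is pro-$p$, we have $M_1=T_1$. The element $\sigma_0$ shows that $H^0(K,T_1)=0$, and it follows that $H^0(K_\infty,A_\chi)=0$.
\end{remark}

The next lemma is a version of the theorem of Boston, Lenstra and Ribet \cite{BLR}.

\begin{lemma}\label{BLR}
Let $H$ be an $R_n[G_F]$-module on which $\sigma+\det\rho(\sigma)\sigma^{-1}$ acts as $\tr\rho(\sigma)$ for all $\sigma\in G_F$. Then $H\cong T_n\otimes_{R_n}H_0$, where $G_F$ acts trivially on $H_0$.
\end{lemma}

\begin{proof}
Let $\mathcal{A}$ be the quotient of $R_n[G_F]$ by these relations. The map $\rho:\mathcal{A}\to\End(T_n)$ is surjective, by Burnside's theorem and Nakayama's lemma. It suffices to show that it is injective, since modules over a matrix algebra have the stated form.

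Let $\dagger$ be the linear anti-involution of $R_n[G_F]$ with $\sigma^\dagger=\det\rho(\sigma)\sigma^{-1}$, so that $x+x^\dagger=\tr\rho(x)$ in $\mathcal{A}$. It interchanges the idempotents $(1\pm\tau)/2$; call them $e$ and $e'$, in either order. If $x=exe$, then $ex^\dagger=0$, and so $x=\tr\rho(x)\,e$ in $\mathcal{A}$. Thus $\rho$ is injective on $e\mathcal{A}e$ and on $e'\mathcal{A}e'$. By surjectivity, there are therefore $y\in e'\mathcal{A}e$ and $y'\in e\mathcal{A}e'$ with $yy'=e'$. If $x\in e\mathcal{A}e'$ and $\rho(x)=0$, then $xy\in e\mathcal{A}e$ vanishes, whence $x=xyy'=0$.
\end{proof}

\section{Selmer groups}\label{s:sel}

\begin{remark}[The Selmer group over $K_\infty$.]
Let $\Sel(\ff,K_\infty)$ consist of the classes in $H^1(K_\infty,A_\ff)$ that are unramified outside $\N$, are trivial at the primes dividing $\N^+\N^-$, and vanish in $H^1(I,A_\ff^-)$ for each inertia group $I$ of $K_\infty$ above $p$. Its Pontryagin dual $X=X(\ff,K_\infty)$ is a finitely generated $\Lambda$-module. The action of $\tau$ shows that the characteristic ideal of $X$ is stable under $*$.

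This is the group of \cite{VO}. The condition imposed there at $w\mid\N^-$ is the image of $H^1(K_w,\OO\otimes\mu_{p^\infty})$ in $H^1(K_w,A_\ff)$. That image is zero, because the first group is divisible and the second is finite (see the proof of Proposition \ref{control}).
\end{remark}

\begin{remark}[Specialized Selmer groups.]
Fix a specialization $\chi$. For each prime $w\mid\N$ of $K$ we define subgroups $D_w\subset E_w\subset H^1(K_w,A_\chi)$. If $w\nmid p$, then $D_w=0$ and $E_w$ is the whole group. If $w\mid p$, then $D_w$ is the image of $H^1(K_w,V_\chi^+)$, and $E_w$ is the kernel of the map to $H^1(I,A_\chi^-)$, where $I$ is the inertia group of $K_\infty$ at $w$. Let $\Sel(\chi)$ consist of the classes in $H^1(K,A_\chi)$ that are unramified outside $\N$ and lie in $D_w$ for all $w\mid\N$.
\end{remark}

\begin{remark}[Auxiliary primes.]
Fix also an integer $N\geq1$. An \emph{auxiliary prime} is a prime $v\nmid\N\rr$ of $F$, together with a sign $\varepsilon_v$, an embedding $\overline{F}\to\overline{F}_v$, and a Frobenius element $\Fr_v\in G_{F_v}$ that acts as $\tau$ on $K$ and on $T_N$. Such a prime is inert in $K$, and
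\begin{equation}\label{cong}
a_v\equiv\Nm v+1\equiv0\pmod{\pi^N}.
\end{equation}
Fix a basis of $T_\ff$ consisting of eigenvectors of $\tau$. For $n\le N$, let $\pr_v,\pr'_v:T_n\to R_n$ be the coordinates belonging to the eigenvalues $\varepsilon_v$ and $-\varepsilon_v$ respectively. The group $G_{K_v}$ acts trivially on $M_n$, so that $H^1(K_v,M_n)=\Hom(G_{K_v},T_n)$. Let $\sigma_v$ be an element of inertia generating its maximal pro-$p$ quotient $\Z_p(1)$, and put
\[
u_v(s)=\pr_v s(\Fr_v^2),\qquad\partial_v(s)=\pr'_v s(\sigma_v).
\]
Call $s$ \emph{ordinary} at $v$ if $\pr_v\circ s=0$ on $G_{K_v}$. An unramified class is ordinary if and only if $u_v(s)=0$.

For a finite set $S$ of auxiliary primes and $n\le N$, let $\Sel_S^n$ be the finite group of classes $s\in H^1(K,M_n)$ such that $\iota(s)\in D_w$ for $w\mid\N$, and $s$ is ordinary at the primes of $S$ and unramified at all remaining primes.

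These groups are preserved by reduction modulo powers of $\pi$. Since $H^0(K,M_1)=0$, we have $\Sel_\emptyset^n=\Sel(\chi)[\pi^n]$, and multiplication by $\pi^j$ gives an injection
\begin{equation}\label{inj}
H^1(K,M_k)\longrightarrow H^1(K,M_{j+k})
\end{equation}
whose image is both the $\pi^k$-torsion and the kernel of reduction modulo $\pi^j$. If $j+k\le N$, a class lies in $\Sel_S^k$ if and only if its image lies in $\Sel_S^{j+k}$. Indeed, the two classes have the same image under $\iota$, and each condition outside $\N$ is the vanishing of a homomorphism.
\end{remark}

\begin{lemma}\label{recip}
Let $v\notin S$ be auxiliary. If $s\in\Sel_S^k$ and $y\in\Sel_{Sv}^k$, then $u_v(s)\,\partial_v(y)=0$.
\end{lemma}

\begin{proof}
The formula $y'(\sigma)=\rho(\Fr_v)\,y(\Fr_v^{-1}\sigma\Fr_v)$ defines a class in $H^1(K,T_k(\chi^{-1}))$, with $\partial_v(y')\sim\partial_v(y)$. Replacing $\Fr_v$ by another element of $G_F-G_K$ multiplies this class by a unit. Hence $y'$ satisfies the same local conditions as $y$, with $\chi^{-1}$ in place of $\chi$. The determinant pairing gives a class $s\cup y'\in H^2(K,R_k(1))$, whose local invariants have sum zero.

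The invariant vanishes where both classes are unramified. It vanishes at the primes of $S$, where both take values in the same line. Let $w\mid\N$. Since $\iota(s)\in D_w$ and coboundaries lift from $A_\chi$ to $V_\chi$, the cocycle $\iota(s)$ lifts to a $V_\chi$-valued cocycle on $G_{K_w}$ whose class is zero if $w\nmid p$, and comes from $V_\chi^+$ if $w\mid p$. Multiplying it by $\pi^k$ gives a lift of $s$ to $H^1(K_w,M)$. Lift $y'$ in the same way. The cup product of the lifts lies in $H^2(K_w,R(1))=R$. It vanishes after inverting $p$, as $T_\ff^+$ is isotropic, and so it is zero.

Thus the invariant at $v$ vanishes too. There $s$ is unramified and $y'$ is ordinary. By local class field theory, an unramified character pairs with a Kummer class to give, up to sign, its value on Frobenius times the valuation. So this invariant is $u_v(s)\,\partial_v(y')$ up to a unit.
\end{proof}

\begin{lemma}\label{cheb}
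If $s\in H^1(K,T_1)$ is nonzero, then $u_v(s)\ne0$ for infinitely many auxiliary primes $v$.
\end{lemma}

\begin{proof}
Let $L=K(T_N)$. A power of $\sigma_0$ acts on $T_N$ as $-1$, and is therefore central in $\Gal(L/K)$. Hence $H^1(L/K,T_1)=0$, and $H^1(K,T_1)$ embeds in $\Hom(G_L,T_1)$. Choose a sign $\varepsilon$ such that $s'=s+\varepsilon s^\tau\ne0$. As $s'$ is an eigenvector of $\tau$, the span of $s'(G_L)$ is $G_F$-stable, and so equals $T_1$. Choose $\sigma\in G_L$ such that $s'(\sigma)$ has a nonzero component in the $\varepsilon$-eigenline of $\tau$. This is also the component of
\[
s\bigl((\tau\sigma)^2\bigr)=\tau s^\tau(\sigma)+s(\sigma).
\]
By Chebotarev's theorem, infinitely many $v$ have a Frobenius that agrees with $\tau\sigma$ on a given finite Galois extension of $F$ containing the field cut out by $s|_{G_L}$. Give them the sign $\varepsilon$.
\end{proof}

\section{Control theorems}

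We need a variant of the criterion of \cite[Proposition 3.1]{BD} that allows some specializations to be omitted.

\begin{lemma}\label{crit}
Let $\mathcal{L},h\in\Lambda$ be nonzero. Suppose that $\len(X\otimes_\chi R)\le\ord\chi(\mathcal{L})$ whenever $\chi(h)\ne0$. Then $X$ is torsion and $\chr_\Lambda X$ divides $\mathcal{L}$.
\end{lemma}

\begin{proof}
Let $g$ be a greatest common divisor of the Fitting ideal of $X$. It generates the characteristic ideal if $X$ is torsion, and is zero otherwise. Fitting ideals commute with base change, so $\ord\chi(g)\le\len(X\otimes_\chi R)$. Write $\Lambda=\OO[[Z_1,\dots,Z_d]]$, and view specializations as points of the open unit polydisc over $\overline{\Q}_p$. Then $|\mathcal{L}|\le|g|$ off the zeros of $h$, and so everywhere by continuity. In particular $g\neq0$. By continuity again we may cancel common factors, and it remains to show that $g$ is a unit if it is coprime to $\mathcal{L}$.

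Let $\varpi$ be a uniformizer of $\OO$. After a change of variables, Weierstrass preparation gives $g\sim\varpi^ag_0$ and $\mathcal{L}\sim\varpi^b\mathcal{L}_0$, where $g_0$ and $\mathcal{L}_0$ are distinguished polynomials in $Z_1$. Evaluating at $(z,0,\dots,0)$ with $|z|\to1$ gives $a\le b$, so $a=0$. The resultant of $g_0$ and $\mathcal{L}_0$ is a nonzero series in $Z_2,\dots,Z_d$; choose a point where it does not vanish. A root of $g_0$ above this point would be a zero of $g$ but not of $\mathcal{L}$. Hence $g_0=1$.
\end{proof}

Call the case where $F=\Q$ and $\ff$ is new at $p$ \emph{exceptional}. In this case $\alpha^2=1$ and $p$ is inert in $K$, and we let $e(\chi)$ be the least valuation of $\chi(\sigma)-1$ for $\sigma\in G_{K_p}$. In all other cases put $e(\chi)=0$.

\begin{proposition}\label{control}
There are a nonzero $h\in\Lambda$ and an ideal $\fb\subset\Lambda$, contained in no prime of height one, with the following property. If $\chi(h)\ne0$, then $E_w/D_w$ is finite for every $w\mid\N$, and
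\[
\len(X\otimes_\chi R)\le\len\Sel(\chi)+2e(\chi)+\ord\chi(\fb).
\]
\end{proposition}

\begin{proof}
By inflation and restriction, the dual of $X\otimes_\chi R$ is a subgroup of $H^1(K,A_\chi)$. Its classes are unramified outside $p$, trivial at $\N^-$ (these primes split completely in $K_\infty/K$), and in $E_w$ for $w\mid p$. It suffices to bound the image of this subgroup in $H^1(K_w,A_\chi)/D_w$ for each $w\mid\N$. We take for $h$ and $\fb$ the products of the factors $h_w$ and $\fb_w$ defined below. Recall that for $w\nmid p$, local duality and the Euler characteristic formula show that $H^1(K_w,A_\chi)$ is finite as soon as
\begin{equation}\label{H0}
H^0(K_w,V_\chi)=H^0(K_w,V_{\chi^{-1}})=0 .
\end{equation}

If $w\mid\N^-$, then $\chi$ is trivial at $w$, and \eqref{H0} follows from Theorem \ref{CTW}. The image to be bounded is zero, and we put $h_w=1$ and $\fb_w=\Lambda$.

Let $w\mid\N^+$, with inertia group $I_w$ and Frobenius $\gamma\in\Gamma$. Condition \eqref{H0} excludes finitely many values of $\chi(\gamma)$. It is therefore implied by $\chi(h_w)\neq0$ for a nonzero polynomial $h_w$ in $\gamma$, and $h_w\neq0$ in $\Lambda$ because $\gamma\ne1$. The group of unramified classes is then finite, so it is the group of Frobenius coinvariants of $Q\otimes_\OO R(\chi)$, where $Q$ is the quotient of $A_\ff^{I_w}$ by its divisible part. The finite $\OO$-module $Q$ has two generators. Choose $a,b\geq1$ such that $p^a$ kills $Q$ and the $b$-th power of Frobenius acts trivially on it. The coinvariants then have length at most $\ord\chi(\fb_w)$, where $\fb_w=(p^a,\gamma^b-1)^2$. This ideal has height two.

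Let $w\mid p$, and let $\Delta=G_{K_w}/I$, with $I$ as in the definition of $E_w$. This abelian group is an extension of $\widehat{\Z}$ by an open subgroup $\Gamma_w$ of $\Gamma$, so it has topological generators $\delta_0,\dots,\delta_d$. Let $\xi$ be its character on $T_\ff^-$, and let $\fa\subset\Lambda$ be generated by the images of the elements $\xi(\delta)\delta-1$ for $\delta\in\Delta$. Take any nonzero $h_w\in\fa\fa^*$. Then
\[
\len H^0(K_w,A_\chi^-)=\ord\chi(\fa),\qquad\len H^0(K_w,A_{\chi^{-1}}^-)=\ord\chi(\fa^*),
\]
and both are finite. Consider the map $E_w/D_w\to H^1(\Delta,A_\chi^-)$. Its kernel is a subquotient of $H^2(K_w,M^+)$, which is dual to $H^0(K_w,A_{\chi^{-1}}^-)$. To bound its target, number the generators so that $\xi\chi(\delta_0)-1$ has the least valuation. Then $\delta_0-1$ is surjective on $A_\chi^-$, with kernel $H^0(K_w,A_\chi^-)$. So every class contains a cocycle vanishing at $\delta_0$, and as $\Delta$ is abelian such a cocycle takes its values in that kernel. It is determined by its values at $\delta_1,\dots,\delta_d$. Therefore
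\[
\len(E_w/D_w)\le\ord\chi(\fa^d\fa^*).
\]
In the exceptional case $d=1$ and $\xi=1$, so this bound is $2e(\chi)$; put $\fb_w=\Lambda$. Otherwise put $\fb_w=\fa^d\fa^*$. The ideal $\fa$ contains $\gamma-1$ for all $\gamma\in\Gamma_w$, so it lies in no prime of height one if $d\ge2$. If $d=1$, then $\alpha$ has complex absolute value $\sqrt p$. Since $\Gamma_w$ is open, $\fa$ then also contains a nonzero constant $\alpha^j-1$, and the same conclusion holds.
\end{proof}

\section{The Euler system argument}

Fix $\chi$ with $\chi(h\theta)\ne0$. Given $N$, we take $m$ so large that $\chi$ modulo $\pi^N$ factors through $C_m$ and that the elements defining $\theta$ are compatible from level $m$ on. Let $S$ be an even set of auxiliary primes and $n\le N$. The \emph{period} of an eigenform $\phi:X_S\to R_n$ is
\[
P(\phi)=\sum_{a\in C_m}\chi(a)\,\phi(x_S(a))\in R_n .
\]
Thus $P(\Phi)\sim\chi(\theta)$ in $R_N$. We stress that $\phi$ may be divisible by $\pi$. The following theorem is proved in \S\ref{s:erl}.

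\begin{theorem}[The explicit reciprocity laws]\label{erl}
There is an integer $c\geq0$, depending only on $\ff$, $K$ and $\chi$, with the following property. Let $\phi:X_S\to R_n$ be an eigenform, with $c<n\le N$, and let $v\notin S$ be auxiliary. Then there is a class $\kappa\in\Sel_{Sv}^{n-c}$ such that, in $R_{n-c}$,
\begin{itemize}
\item[(i)] $\partial_v(\kappa)\sim P(\phi)$;
\item[(ii)] for each auxiliary $w\notin Sv$, we have $u_w(\kappa)\sim P(\phi')$ for some eigenform $\phi':X_{Svw}\to R_{n-c}$.
\end{itemize}
\end{theorem}

The term $2e(\chi)$ in Proposition \ref{control} is offset by a trivial zero common to all periods.

\begin{lemma}\label{zero}
Every period $P(\phi)$ is divisible by $\pi^{e(\chi)}$.
\end{lemma}

\begin{proof}
We may assume that we are in the exceptional case. View $\phi$ as a function of a directed edge at $p$ and of the adelic components away from $p$. For a vertex $y$, let $\eta(y)$ be the sum of $\phi$ over the edges leaving $y$. If $\mathfrak{e}$ runs from $y$ to $y'$ and $\bar{\mathfrak{e}}$ is its opposite, the relation for $U_p$ reads
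\[
\eta(y')=\alpha\phi(\mathfrak{e})+\phi(\bar{\mathfrak{e}}),\qquad\eta(y)=\alpha\phi(\bar{\mathfrak{e}})+\phi(\mathfrak{e}).
\]
As $\alpha^2=1$, we get $\eta(y')=\alpha\eta(y)$. So $\eta$, as a function on $B_S^\times\backslash\widehat{B}_S^\times$, is invariant under $\SL(\Q_p)$. By strong approximation it factors through the reduced norm. It is then killed by $\bt$, so $\lambda\eta=0$ and $\eta=0$.

The group $K_p^\times/\Q_p^\times\OO_{m,p}^\times$ fixes the origin $y_0$ of $\mathfrak{e}_1$, and permutes simply transitively the outward edges that end at distance $m$ from $y_0$. The sum of $\phi$ over these edges is $\alpha^{m-1}\eta(y_0)=0$. The kernel of the map from this group to $C_m$ is a quotient of $\OO_K^\times/\{\pm1\}$, whose order is prime to $p$ because $p$ is odd and unramified in $K$. Hence $\phi\circ x_S$ has sum zero on each coset of the image of $K_p^\times$ in $C_m$. On such a coset $\chi$ is constant modulo $\pi^{e(\chi)}$.
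\end{proof}

\begin{proposition}\label{bound}
We have $\len\Sel(\chi)\le2\ord\chi(\theta)-2e(\chi)$.
\end{proposition}

\begin{proof}
Let $k>\ord\chi(\theta)$, and take $N=2k+kc$. We prove the following by induction on $t<k$: \emph{if $\phi:X_S\to R_n$ is an eigenform with $\ord P(\phi)=t$ and $2k+(t+1)c\le n\le N$, then}
\[
\len\Sel_S^k\le2t-2e(\chi).
\]
The proposition follows on taking $\phi=\Phi$ modulo $\pi^N$ and letting $k$ grow.

If $\Sel_S^k=0$, the claim is Lemma \ref{zero}. Otherwise, apply Lemma \ref{cheb}, by way of \eqref{inj}, to a nonzero class of $\Sel_S^k$ killed by $\pi$. This gives $v\notin S$ with $u_v(\Sel_S^k)\ne0$. Let $\kappa$ be the class of Theorem \ref{erl}, and let $t'$ be the largest integer such that $\kappa$ has zero image in $H^1(K,M_{t'})$. As $\ord\partial_v(\kappa)=t$, we have $t'\le t$. By \eqref{inj}, the reduction of $\kappa$ modulo $\pi^{k+t'}$ equals $\pi^{t'}y$ for a class $y\in\Sel_{Sv}^k$. This class has nonzero image in $H^1(K,M_1)$, and $\ord\partial_v(y)=t-t'$. By Lemma \ref{cheb}, there is $w\notin Sv$ such that $u_w(y)$ is a unit. The eigenform $\phi'$ of Theorem \ref{erl}(ii) then satisfies $\ord P(\phi')=t'$.

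By Lemma \ref{recip}, $\pi^{t-t'}$ kills the nonzero ideal $u_v(\Sel_S^k)$ of $R_k$. Hence $t'<t$, and the kernel $Z$ of $u_v$ on $\Sel_S^k$ has colength at most $t-t'$. Classes in $Z$ are ordinary at $v$, so we can define
\[
Z\longrightarrow\Sel_{Svw}^k,\qquad s\longmapsto s-\frac{u_w(s)}{u_w(y)}\,y .
\]
An element of the kernel is a multiple $ay$ that is unramified at $v$, so that $a\,\partial_v(y)=0$. The kernel thus has length at most $t-t'$. Applying the inductive hypothesis to $\phi'$, we obtain
\[
\len\Sel_S^k\le2(t-t')+\len\Sel_{Svw}^k\le2t-2e(\chi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{CV} we have $h\theta\ne0$. Let $b\in\fb$ be nonzero. Propositions \ref{control} and \ref{bound} give $\len(X\otimes_\chi R)\le\ord\chi(b\theta^2)$ whenever $\chi(h\theta)\ne0$. By Lemma \ref{crit}, $X$ is torsion and $g=\chr_\Lambda X$ divides $b\theta^2$. As $\fb$ lies in no prime of height one, $g$ divides $\theta^2$. Since $g^*\sim g$, it follows that $g^2$ divides $(\theta\theta^*)^2$, and so $g$ divides $\theta\theta^*$.
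\end{proof}

\section{Integral models of Shimura curves}\label{s:models}

We now state the classical geometry on which Theorem \ref{erl} rests. A convenient account of this material is \cite[\S1]{Nek}. In this section $S$ is odd, and \emph{degree zero} means degree zero on each geometric component of a curve, or on each connected component of a graph. The reduced norm identifies the set of geometric components of $X_S$ with a quotient of the narrow class group. Hence $\bt x$ has degree zero for every point $x$.

\begin{theorem}[Carayol]\label{good}~
\begin{itemize}
\item[(i)] As a Galois and Hecke module, $\Ta_pJ_S\otimes\overline{\Q}_p$ is the sum of the modules $\rho_\Pi\otimes\Pi^{\mathcal{U}_S}$, where $\Pi$ runs over the finite parts of the cuspidal automorphic representations of $B_S^\times$ of weight two, and $\rho_\Pi$ is the representation of the corresponding Hilbert eigenform.
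\item[(ii)] Let $v\nmid\N$ lie outside $S$. Then $X_S$ has a smooth proper model at $v$, to which the Hecke correspondences extend, and $\Fr_v^2-T_v\Fr_v+\Nm v=0$ on $\Ta_pJ_S$.
\item[(iii)] If moreover $v$ is inert in $K$, the set of supersingular points of the special fibre is identified with $X_{Sv}$, compatibly with the Hecke operators away from $v$. Frobenius acts on it as $W_v$. The point $x_S(a)$ reduces to $x_{Sv}(a_0a)$, where $a_0\in C_m$ does not depend on $a$.
\end{itemize}
\end{theorem}

See \cite{Ca2} for (i), \cite[\S\S6, 10, 11]{Ca} for (ii) and (iii), and \cite[\S3]{CV2} for the CM points. The element $a_0$ only reflects our choices of identifications.

For the next two theorems let $v\in S$, and put $S'=S-\{v\}$ and $B=B_{S'}$. Let $\Omega$ be the $v$-adic upper half plane.

\begin{theorem}[\v Cerednik, Drinfeld, Kurihara]\label{bad}
Over $K_v$ there is a Hecke equivariant uniformization
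\[
X_S^{\rm an}=B^\times\backslash\Omega\times\Z/2\Z\times\widehat{B}^{v\times}/\mathcal{U}_{S'}^v ,
\]
where $B^\times$ acts on $\Z/2\Z$ through $\ord_v\circ\nrd$. It has the following properties.
\begin{itemize}
\item[(i)] It gives a split, totally degenerate semistable model. The dual graph $\mathcal{G}$ is the same quotient with $\Omega$ replaced by the Bruhat--Tits tree. The length $l(\mathfrak{e})$ of an edge is the order of its stabilizer in $B^\times/F^\times$.
\item[(ii)] The vertex set is $\mathcal{V}=X_{S'}\times\Z/2\Z$, and the $\Nm v+1$ neighbours of $(y,j)$ in the tree form the divisor $(T_vy,j+1)$. Both $W_v$ and the Frobenius of $F_v$ act on $\mathcal{G}$ by translation on $\Z/2\Z$.
\item[(iii)] The set $X_S^\circ\subset X_S(K_v)$ of points coming from $\Omega(K_v)$ is stable under the Hecke operators, and reduction is an equivariant surjection $\red:X_S^\circ\to\mathcal{V}$. The point $x_S(a)$ lies in $X_S^\circ$ and reduces to $(x_{S'}(a_0a),0)$, where $a_0$ does not depend on $a$.
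\end{itemize}
\end{theorem}

See \cite[Theorem 5.3]{Var}, \cite{Ku}, and, for the CM points, \cite[\S1.8]{Nek}. Put $Y=H^1(\mathcal{G},\Z)$ and $Y'=H_1(\mathcal{G},\Z)$. For a point $x$ of $J_S$ over a field $L$, write $\Kum(x)\in H^1(L,\Ta_pJ_S)$ for its Kummer class.

\begin{theorem}[Grothendieck, Raynaud]\label{jac}~
\begin{itemize}
\item[(i)] We have $J_S(K_v)=(Y\otimes K_v^\times)/Y'$, and there is an exact sequence of Hecke and $G_{F_v}$-modules
\[
0\to Y\otimes\Z_p(1)\to\Ta_pJ_S\to Y'\otimes\Z_p\to0 .
\]
The Kummer class of a point of $J_S(K_v)$ is the image of the Kummer class of any lift to $Y\otimes K_v^\times$.
\item[(ii)] The valuation gives a Hecke equivariant map from $J_S(K_v)$ to the component group $Y/Y'$. If all lengths are prime to $p$, then $(Y/Y')\otimes\Z_p$ is the quotient of the degree zero part of $\Z_p[\mathcal{V}]$ by the elements
\[
\nabla y=\sum_{\mathfrak{e}:y\to y'}\frac{y'-y}{l(\mathfrak{e})}\qquad(y\in\mathcal{V}),
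\]
the sum being over the edges of $\mathcal{G}$ leaving $y$. A divisor $D$ of degree zero on $X_S^\circ$ maps to the class of $\red D$.
\end{itemize}
\end{theorem}

These are general facts about totally degenerate curves; see \cite{BL}, \cite[Expos\'e IX]{SGA} and \cite{Ed}. By the last assertion and Theorem \ref{bad}(iii), the presentation in (ii) respects the Hecke operators.

\section{Weak level raising}

Return to an even set $S$ of auxiliary primes, an eigenform $\phi:X_S\to R_n$, and an auxiliary prime $v\notin S$. We apply \S\ref{s:models} to the curve $X_{Sv}$ at $v$, and write $J=J_{Sv}$. Define a function on $\mathcal{V}=X_S\times\Z/2\Z$ by $\widetilde{\phi}(y,j)=\varepsilon_v^j\phi(y)$. It is an eigenmap on divisors, also for $W_v$.

\begin{proposition}\label{raise}
There is an integer $c_1\geq0$, depending only on $F$ and $R$, such that for $n'=n-c_1>0$ there is a $G_F$-equivariant eigenmap $\psi:\Ta_pJ\to T_{n'}$ with
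\[
\partial_v\bigl(\psi\Kum(D)\bigr)=\widetilde{\phi}(\red D)\quad\text{in }R_{n'}
\]
for all divisors $D$ of degree zero on $X_{Sv}^\circ$.
\end{proposition}

\begin{proof}
The stabilizer of an edge embeds in an Iwahori subgroup of $\operatorname{PGL}_2(F_v)$. As $\Nm v\equiv-1\pmod p$, its order is prime to $p$. If the vertex $(y,j)$ has a stabilizer of order $\nu$, then counting its neighbours in the tree and using \eqref{cong} gives
\[
\nu\,\widetilde{\phi}(\nabla(y,j))=\varepsilon_v^j\,(\varepsilon_va_v-\Nm v-1)\,\phi(y)=0 .
\]
The stabilizer is a finite subgroup of $\operatorname{SO}(3)$, and if it has an element of order $i$ then $\zeta_i+\zeta_i^{-1}\in F$. So $\nu$ is bounded in terms of $F$; let $c_1$ bound its valuation. By Theorem \ref{jac}(ii), $\widetilde{\phi}$ induces an eigenmap $Y/Y'\to R_{n'}$. Trivializing $\Z_p(1)$ by $\sigma_v$, we regard this as an eigenmap $Y\otimes\Z_p(1)\to R_{n'}$.

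The operator $\Fr_vW_v$ acts trivially on $\mathcal{G}$. It therefore acts as $\Nm v$ on $Y\otimes\Z_p(1)$ and as $1$ on $Y'\otimes\Z_p$, so that
\[
\frac{\Fr_vW_v-1}{\Nm v-1}
\]
is a Hecke equivariant projector from $\Ta_pJ$ onto $Y\otimes\Z_p(1)$. Composing with it, we extend our map to an eigenmap $z:\Ta_pJ\to R_{n'}$, which satisfies
\[
z\circ\Fr_v=\varepsilon_v\Nm v\cdot z=-\varepsilon_vz .
\]

Let $H$ be the largest quotient of $\Ta_pJ\otimes R_{n'}$ on which the Hecke operators act by their prescribed eigenvalues, so that $z$ factors through $H$. By Theorem \ref{good}(ii) and Chebotarev's theorem, Lemma \ref{BLR} applies, and $H=T_{n'}\otimes H_0$. As $z$ kills the $\varepsilon_v$-eigenspace of $\Fr_v$, we have $z=\pr'_v\otimes\mu$ for a linear form $\mu$ on $H_0$. Let $\psi$ be induced by $1\otimes\mu$, so that $\pr'_v\circ\psi=z$. The Kummer class of an element of $Y\otimes K_v^\times$ sends $\sigma_v$ to the valuation of that element. The formula now follows from Theorem \ref{jac}.
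\end{proof}

\section{Explicit reciprocity laws}\label{s:erl}

We prove Theorem \ref{erl}, keeping the notations of Proposition \ref{raise}.

\begin{remark}[Construction of the class.]
For a point $x$ of $X_{Sv}$ over a field $L$, put
\[
\kappa(x)=\lambda^{-1}\psi\Kum(\bt x)\in H^1(L,T_{n'}).
\]
Over $K[m]$ we have $M_{n'}=T_{n'}$. Let $\kappa_0\in H^1(K,M_{n'})$ be the corestriction of $\kappa(x_{Sv}(1))$ from $K[m]$ to $K$. Then
\begin{equation}\label{res}
\kappa_0|_{G_{K[m]}}=\sum_{a\in C_m}\chi(a)\,\kappa(x_{Sv}(a)).
\end{equation}
The group $G_{K[m]}$ contains the inertia groups of $K$ outside $p$, and the groups $G_{K_w}$ for all auxiliary $w$. So \eqref{res} computes the restriction of $\kappa_0$ to any of these.
\end{remark}

\begin{remark}[Local conditions.]
Outside $\N$ and $Sv$ the Jacobian has good reduction, so $\kappa_0$ is unramified. Let $w\in Sv$. By Theorems \ref{bad}(ii) and \ref{jac}(i) at $w$, Kummer classes over $K_w$ come from a submodule of $\Ta_pJ$ on which $\Fr_w=\Nm w\cdot W_w$. The eigenmap $\psi$ sends this submodule into the $(-\varepsilon_w)$-eigenline of $\Fr_w$. Hence $\kappa_0$ is ordinary at $w$.

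Let $w\mid p$. As $\alpha$ is a unit, $\psi$ factors through the direct summand $\mathcal{H}$ of $\Ta_pJ$ on which $U_\pp$ is invertible. By Theorem \ref{good}(i), $\mathcal{H}\otimes\overline{\Q}_p$ is a direct sum of representations of ordinary eigenforms of weight two, and each of these has a filtration as in Theorem \ref{CTW} by \cite{Wi}. So there is a $G_{F_\pp}$-stable submodule $\mathcal{H}^+$, on which inertia acts by the cyclotomic character, such that $\mathcal{H}^-=\mathcal{H}/\mathcal{H}^+$ is unramified and torsion free. Over a finite extension of $F_\pp$, Kummer classes lie in $H^1_f$, and $H^1_f$ of an unramified $\Q_p$-representation consists of the unramified classes \cite[3.8.4 and 3.11]{BK}. Since $\mathcal{H}^-$ is torsion free, the images of Kummer classes in the cohomology of $\mathcal{H}^-$ vanish on inertia.

Fix $\sigma$ in the inertia group of $F_\pp$ with $\det\rho(\sigma)\ne1$, and put $c_2=\ord(\det\rho(\sigma)-1)$. As $\sigma-1$ kills $T_{n'}^-$, the map $\pi^{c_2}\psi$ sends $\mathcal{H}^+$ into $T_{n'}^+$, and so induces a map $\mathcal{H}^-\to T_{n'}^-$. The image of $\pi^{c_2}\kappa(x_{Sv}(1))$ in $H^1(K[m],M_{n'}^-)$ is therefore unramified at all primes above $p$. By the double coset formula, so is its corestriction. Thus $\pi^{c_2}\iota(\kappa_0)\in E_w$ for $w\mid p$. For the other $w\mid\N$ this holds trivially.

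By Proposition \ref{control}, some $\pi^{c_3}$ kills all the groups $E_w/D_w$. Put $c=c_1+c_2+c_3$, which depends only on $\ff$, $K$ and $\chi$. Let $\kappa$ be the reduction of $\kappa_0$ modulo $\pi^{n-c}$. Then $\iota(\kappa)=\pi^{c_2+c_3}\iota(\kappa_0)$ lies in $D_w$ for all $w\mid\N$, and so $\kappa\in\Sel_{Sv}^{n-c}$.
\end{remark}

\begin{remark}[The first explicit reciprocity law.]
By Proposition \ref{raise} and Theorem \ref{bad}(iii),
\[
\partial_v\bigl(\kappa(x_{Sv}(a))\bigr)=\lambda^{-1}\widetilde{\phi}\bigl(\bt\red x_{Sv}(a)\bigr)=\phi(x_S(a_0a)).
\]
Hence \eqref{res} gives $\partial_v(\kappa_0)=\chi(a_0)^{-1}P(\phi)$, which proves (i).
\end{remark}

\begin{remark}[The second explicit reciprocity law.]
Let $w\notin Sv$ be auxiliary, and let $\mathbf{F}$ be the residue field of $K_w$. The kernel of the surjection $J(K_w)\to J(\mathbf{F})$ is $p$-divisible. So $x\mapsto u_w(\psi\Kum(x))$ descends to an eigenmap
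\[
\beta:J(\mathbf{F})\longrightarrow R_{n'} .
\]
Since $\psi$ and $\Kum$ are Galois equivariant, the definition of $u_w$ gives $\beta\circ\Fr_w=\varepsilon_w\beta$. By Theorem \ref{good}(iii), we may view $X_{Svw}$ as the set of supersingular points of $X_{Sv}$ at $w$. Frobenius acts on it as the involution $W_w$, so these points are rational over $\mathbf{F}$, and
\[
\phi'(y)=\lambda^{-1}\beta(\bt y)
\]
is an eigenform on $X_{Svw}$, also for $W_w$. With $a_0$ now as in Theorem \ref{good}(iii), we have $u_w(\kappa(x_{Sv}(a)))=\phi'(x_{Svw}(a_0a))$ by construction. Hence \eqref{res} gives $u_w(\kappa_0)=\chi(a_0)^{-1}P(\phi')$. Reducing modulo $\pi^{n-c}$ proves (ii). This completes the proof of Theorem \ref{erl}, and with it that of Theorem \ref{main}. \qed
\end{remark}

\end{document}
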